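\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\fq}{\mathbb F_q}
\newcommand{\OO}{\mathcal O}
\newcommand{\XX}{\mathcal X}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Disc}{Disc}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\tp}{top}

\title[Non-vanishing for almost all $D_4$-quartic function fields]{Central non-vanishing for almost all $D_4$-quartic function fields ordered by conductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $q$ be any odd prime power. We show that $100\%$ of the two-dimensional Artin $L$-functions attached to $D_4$-quartic extensions of $\fq(T)$, ordered by conductor, are non-zero at $s=1/2$. Ahlquist had obtained $77\%$ for large $q$. Our result holds over every global function field of odd characteristic.

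We deduce it from a non-vanishing theorem for quadratic characters of a field whose genus may be as large as the degree of the conductor. The proof builds on the $2$-adic method of Smith, Koymans--Pagano--Shusterman and Shen. Its new ingredient is a reciprocity formula for pairings between cocycles whose reductions are unramified at all the primes being varied.
\end{abstract}
\maketitle

\section{Introduction}

Chowla conjectured that no quadratic Dirichlet $L$-function vanishes at $s=1/2$, and Soundararajan \cite{So} confirmed this for $7/8$ of a natural family over $\mathbb Q$. Over $\fq(T)$, with $q$ odd, Li \cite{Li} found infinitely many counterexamples, so the most one can ask is that the exceptions have density zero. The one-level density gives non-vanishing for about $94\%$ of the characters \cite{Ru,BF}, and Ellenberg, Li and Shusterman \cite{ELS} obtained a proportion which tends to one with $q$. Density one for a fixed $q$ was reached by Koymans, Pagano and Shusterman \cite{KPS}, for imaginary characters and $q\equiv1\bmod 8$. Shen \cite{Sh} extended this to the quadratic characters of any fixed function field of odd characteristic.

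This paper concerns a non-abelian family. Let $F$ be a function field with constant field $\fq$, the main example being $F=\fq(T)$. A quartic extension $L/F$ whose Galois closure has group $D_4$ has exactly one quadratic subextension $K$. The Artin $L$-function of the irreducible two-dimensional representation of $D_4$, and the norm of its conductor, are
\[
P_{L/K}(s)=\zeta_L(s)/\zeta_K(s),\qquad C(L)=|\Disc(K/F)|\,|\Disc(L/K)|.
\]
For $X=q^{2n}$, let $\mathcal F(X)$ be the set of isomorphism classes of such pairs $(L,K)$ with $L/F$ geometric and $C(L)=X$. For $F=\fq(T)$ and $q$ odd and sufficiently large, Ahlquist \cite[Theorem 1.1]{A} proved that $P_{L/K}(1/2)\ne0$ for at least $77\%$ of $\mathcal F(X)$ as $X\to\infty$. Earlier, Durlan\i k \cite{D} had found infinitely many non-vanishing members of the analogous family over $\mathbb Q$. We obtain the optimal proportion, with no condition on the size of $q$.

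\begin{theorem}\label{main}
Let $q$ be an odd prime power and let $F$ be a function field with constant field $\fq$. As $X=q^{2n}\to\infty$,
\[
\frac1{\#\mathcal F(X)}\sum_{(L,K)\in\mathcal F(X)}\one_{P_{L/K}(1/2)\neq0}=1-O_F\big((\log X)^{-1/1000}\big).
\]
\end{theorem}

Over $\fq(T)$ there are infinitely many exceptions for every odd $q$; see the remark at the end of the paper. We do not treat even $q$, or points other than $s=1/2$.

The function $P_{L/K}$ is the $L$-function of a quadratic character of $K$. However, any fixed $K$ accounts for a proportion zero of $\mathcal F(X)$, and the genus of a typical $K$ is of order $n$. Theorems over a fixed base field therefore say nothing about Theorem \ref{main}, and we need a uniform statement. Write $g_K$ for the genus of $K$, $\Cl(K)$ for its full divisor class group, and
\[
\rho(K)=\dim_{\mathbb F_2}\Cl(K)/\Cl(K)^2\geq1.
\]
Let $\mathcal G_K(m)$ be the set of quadratic characters of $K$ whose conductor has degree $m$.

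\begin{theorem}\label{uniform}
Let $q$ be odd, and let $K$ be an extension of $\fq(T)$ of degree at most $r$ with constant field $\fq$. For every positive even $m\ge g_K$,
\[
\#\{\chi\in\mathcal G_K(m):L(1/2,\chi)=0\}\ll_{q,r}\rho(K)^{100}\,m^{-1/950}\,\#\mathcal G_K(m).
\]
\end{theorem}

For fixed $K$ this recovers \cite[Theorem 1.1]{Sh}, where the saving is $m^{-1/2000}$. We have not optimised the exponents.

The framework of the proof is taken from earlier work. Following \cite{KPS}, we turn a central zero into Galois cocycles which lift modulo every power of $2$, and we obstruct each lift by a pairing of Cassels--Tate type, cf.\ \cite{Fl,MS}. Arranging characters in grids and summing pairings over cubes is Smith's method \cite{Sm}. The repeated use of Cauchy--Schwarz appears in \cite{KPS}, where its higher-dimensional form is credited to Smith. Shen \cite{Sh} observed that a central zero has even order, so that only off-diagonal pairings are needed. He also prescribes cocycles on a free pro-$2$ group and removes the lifting conditions by two rounds of Cauchy--Schwarz, as we do.

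In \cite{KPS,Sh} the cancellation comes from varying primes at which the reduced cocycles ramify. To have such primes available, Shen uses that the ramified primes of $\chi$ span $\Cl(K)/\Cl(K)^2$, together with an analysis of the first lift. We cannot assume this, since in $\mathcal F(X)$ both $\rho(K)$ and the number of primes in the conductor are expected to be about $\log n$. We instead vary only primes at which both reduced cocycles are \emph{unramified}. The sum of the pairings over a cube is then a Frobenius symbol in an extension of Heisenberg type (Proposition \ref{cube}). This formula is in the spirit of higher R\'edei reciprocity \cite{KP} and of Morgan's formula for the first pairing in a twist family \cite{M}. The symbol oscillates as soon as the two reductions are linearly independent, so we need no genericity condition and no separate study of the first lift.

\subsection{Outline}
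Section \ref{prelim} collects background. In Section \ref{count} we count quadratic characters and arrange them in grids. Section \ref{pairings} constructs the pairing and proves the reciprocity formula. In Section \ref{lifting} we bound the probability that given classes lift one step further. Section \ref{final} iterates this bound and proves both theorems.

\subsection{Conventions}
Throughout, $q$ is odd. Implied constants may depend on $q$ and $r$, and in Section \ref{D4proof} on $F$. Divisors are written multiplicatively, $|D|$ is the norm of $D$, and $\omega(D)$ is its number of prime factors. All cochains are continuous, and $[\sigma,\sigma']=\sigma\sigma'\sigma^{-1}\sigma'^{-1}$. The symbols $\PP$ and $\EE$ refer to the uniform measure on a finite set.

\section{Preliminaries}\label{prelim}

\subsection{Function fields and their Galois groups}\label{galois}
Let $K$ be as in Theorem \ref{uniform}, and put $\rho=\rho(K)$. Let $\Gamma$ be its absolute Galois group, and let $\deg:\Gamma\to\widehat{\mathbb Z}$ describe the action on constants. For each prime $v$ choose a decomposition group $G_v$ with inertia group $I_v$, an arithmetic Frobenius $\sigma_v\in G_v$, and $\tau_v\in I_v$ generating the maximal pro-$2$ quotient of $I_v$. For a set $S$ of primes, $\Gamma_S$ is the Galois group of the maximal extension unramified outside $S$, and $\Gamma_S(2)$ is its maximal pro-$2$ quotient. The latter has at most $\rho+|S|$ generators.

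The number $\pi(d)$ of primes of degree $d$ satisfies
\begin{equation}\label{cheby}
d\,\pi(d)\le r(q^d+1)\le2rq^d.
\end{equation}
Let $H$ be a finite $2$-group quotient of $\Gamma$ whose ramified primes have total degree $\Delta$. Let $H_d$ be the image of the elements of degree $d$; it is a coset of $H_0\supseteq[H,H]$. By the Chebotarev theorem \cite[Proposition 6.4.8]{FJ} and the Riemann--Hurwitz formula, the number of unramified primes of degree $d$ with a given Frobenius class $\mathcal C\subseteq H_d$ is
\begin{equation}\label{cheb}
\frac{|\mathcal C|}{|H_0|}\frac{q^d}d+O\big(|H|(g_K+\Delta+1)q^{d/2}\big).
\end{equation}

Call a finite set $S$ \emph{spanning} if its primes span $\Cl(K)/\Cl(K)^2$, that is, if the $S$-class number is odd. By Kummer theory, the maximal elementary abelian $2$-quotient $V_S$ of $\Gamma_S$ is then dual to the $S$-units modulo squares, and has dimension $s=|S|$. It is generated by the groups $G_v$ with $v\in S$. Choose
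\[
e_1,\dots,e_s\in\textstyle\bigcup_{v\in S}G_v
\]
mapping to a basis of $V_S$. Comparing dimensions, we find for every $P\notin S$ a unique quadratic character $\psi_P$ of $\Gamma_{S\cup\{P\}}$ which is ramified at $P$ and trivial on all $e_j$. For finite $\Sigma\supseteq S$, the $e_j$ and the $\tau_P$ with $P\in\Sigma\setminus S$ generate $\Gamma_\Sigma(2)$.

Two primes outside $S$ are \emph{$S$-equivalent} if they have the same degree and the same Frobenius in $V_S$.

\begin{lemma}\label{equiv}
If $P\neq P'$ are $S$-equivalent, then $\psi_P\psi_{P'}$ is trivial on $G_v$ for all $v\in S$.
\end{lemma}
\begin{proof}
The product of the quadratic residue symbols at $P$ and $P'$ is a character of the $S$-id\`eles which is trivial on the $S$-units. As the $S$-class number is odd, it extends to a quadratic id\`ele class character. This character ramifies exactly at $P$ and $P'$, and is trivial on $G_v$ for $v\in S$. It is thus trivial on the $e_j$, and equals $\psi_P\psi_{P'}$.
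\end{proof}

\subsection{Central zeros and cocycles}
Let $E$ be a completion of $\mathbb Q(\sqrt q)$ at a prime above $2$, with ring of integers $\OO$, uniformiser $\varpi$ and residue field $\kappa$. Thus $|\kappa|\le|\OO/2|\le4$. The image $\lambda$ of $\sqrt q$ satisfies $\lambda\equiv1\bmod\varpi$. For a quadratic character $\chi$, let $M_\chi$ be $\OO$ with $\sigma\in\Gamma$ acting by $\chi(\sigma)\lambda^{\deg\sigma}$. Multiplication is an equivariant pairing $M_\chi\times M_\chi\to\OO(1)$, and $M_\chi/\varpi=\kappa=\kappa(1)$ has trivial action.

Our modules are pro-$2$ groups on which $\Gamma$ acts through a pro-$2$ group. A $1$-cocycle on $\Gamma_\Sigma$ therefore factors through $\Gamma_\Sigma(2)$ and is determined by its values on the generators. It vanishes on $I_v$ if it vanishes at $\tau_v$.

For a finite $\OO$-module $B$ there are functorial isomorphisms $\inv_v:H^2(G_v,B(1))\to B$. We use the following standard facts for a spanning set $\Sigma$; see \cite[Chapters VII, VIII]{NSW}.
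\begin{enumerate}
\item[(C1)] $\sum_{v\in\Sigma}\inv_v$ vanishes on $H^2(\Gamma_\Sigma,B(1))$.
\item[(C2)] The map $H^2(\Gamma_\Sigma,\kappa)\to\bigoplus_{v\in\Sigma}H^2(G_v,\kappa)$ is injective, and $H^3(\Gamma_\Sigma,\kappa)=0$.
\item[(C3)] A $2$-cocycle inflated from $G_v/I_v$ has invariant zero. In particular, so does the cup product of two classes of degree one which are trivial on $I_v$.
\end{enumerate}

The next lemma is the starting point of \cite{Sh}.

\begin{lemma}\label{rank}
Let $\chi$ have a non-empty set $D$ of ramified primes. If $L(1/2,\chi)=0$, then the free $\OO$-module of cocycles $Z^1(\Gamma_D,M_\chi)$ has rank at least $3$.
\end{lemma}
\begin{proof}
Consider the first geometric cohomology, with coefficients in $E$, of the double cover defined by $\chi$. Let $V$ be the part on which the involution acts by $-1$. By Weil, $L(s,\chi)=\det(1-q^{-s}\mathrm{Fr}\mid V)$, where $\mathrm{Fr}$ is semisimple and multiplies a non-degenerate alternating form by $q$. The $\lambda$-eigenspace is thus non-zero and non-degenerate, so it has dimension at least $2$.

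Removing the ramification points does not change $V$, since the involution fixes each of them. Hence $V=H^1(\overline\Gamma,M_\chi\otimes E)$, where $\overline\Gamma\subset\Gamma_D$ is the kernel of $\deg$, and the eigenspace is the space of $\Gamma_D/\overline\Gamma$-invariants. As $\overline\Gamma$ acts non-trivially on $M_\chi$, inflation--restriction identifies this space with $H^1(\Gamma_D,M_\chi)\otimes E$. The coboundaries add one to the rank.
\end{proof}

\begin{lemma}\label{local}
For every prime $v$, the module $Z^1(G_v,M_\chi)$ is free on one generator $z_v$, which can be normalised so that $z_v(\sigma_v^*)=1$ for some $\sigma_v^*\in G_v$. The class of $z_v\cup z_v$ is zero. If $\chi$ ramifies at $v$, then every cocycle $c:G_v\to M_\chi/2^{k+1}$ satisfies $c\equiv c(\sigma_v^*)z_v\bmod2^k$.
\end{lemma}
\begin{proof}
We have $H^1(G_v,M_\chi\otimes E)=0$. Indeed, either inertia acts non-trivially, or Frobenius acts by $\pm\lambda^{\deg v}\notin\{1,|v|\}$. So the cocycles have rank one, and a generator takes a unit value. A non-zero multiple of $z_v$ is a coboundary, and $H^2(G_v,\OO(1))=\OO$ is torsion-free, so $z_v\cup z_v$ is trivial.

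Suppose that $\chi$ ramifies at $v$. Then $c$ takes the same value at all odd powers of $\tau_v$. The tame relation gives $c(\sigma\tau_v)=c(\tau_v\sigma)$, that is, $2c(\sigma)=(1-\sigma)c(\tau_v)$. So $2c$ is a coboundary, hence a multiple of $z_v$. Evaluating at $\sigma^*_v$ gives $2c=2c(\sigma_v^*)z_v$.
\end{proof}

\subsection{The flipped field}\label{flip}
The outer automorphism of $D_4$ induces an involution $(L,K)\mapsto(L',K')$ on the isomorphism classes of $D_4$-quartic extensions of $F$, not necessarily geometric. It was used for counting in \cite{ASVW,Fr} and for low-lying zeros in \cite{A}. Both pairs give the same two-dimensional representation, so $P_{L/K}=P_{L'/K'}$ and $C(L)=C(L')$. Moreover,
\begin{equation}\label{flipineq}
|\Disc(K/F)|\,|\Disc(K'/F)|\le C(L).
\end{equation}
To see this, note that $K$ and $K'$ are fixed by the two Klein four-subgroups. A prime ramified in either field divides the conductor. A prime ramified in both has inertia of order $4$, which fixes no non-zero vector, so its conductor exponent is $2$.

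\section{Counting quadratic characters}\label{count}

In proving Theorem \ref{uniform} we may assume that $m$ is large and $\rho\le m^{1/20}$. These assumptions, with $m$ even and $g_K\le m$, remain in force until Section \ref{D4proof}. Put
\[
R=\exp(m^{1/4}),\qquad h_0=\lfloor\tfrac25\log m\rfloor,\qquad \Pi=\prod_{\deg P\le m}\big(1+|P|^{-1}\big).
\]
By \eqref{cheb} for $d\geq m^{1/2}$ and by \eqref{cheby}, we have $m^{1/2}\ll\Pi\ll m^{2r}$.

\subsection{Typical conductors}
For a squarefree divisor $D$, let $\nu(D)$ count the integers $d\ge m^{1/2}$ which are the degree of exactly one prime factor of $D$. Call $\chi\in\mathcal G_K(m)$ \emph{typical} if its conductor $D$ has $\omega(D)\le\rho+(\log m)^2$ and $\nu(D)\ge h_0$.

\begin{lemma}\label{typical}
We have $\#\mathcal G_K(m)\gg q^m\Pi/m$, and the proportion of characters which are not typical is $O(m^{-1/100})$.
\end{lemma}
\begin{proof}
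A squarefree $D$ is the conductor of $2^\rho$ characters if its class is a square, and of none otherwise. Let $D'$ be a divisor with $d=m-\deg D'\ge m^{1/2}$. By \eqref{cheb}, the number of primes $P$ of degree $d$ for which $D'P$ has square class is $\asymp2^{-\rho}q^d/d$. Taking $d>m/2$ gives
\[
\#\mathcal G_K(m)\gg\frac{q^m}m\sum_{\substack{D'\text{ squarefree}\\ \deg D'<m/2}}\frac1{|D'|}.
\]
Give weight $1/|D'|$ to each squarefree product $D'$ of primes of degree at most $m/(8r)$. By \eqref{cheby}, the total weight is $\gg\Pi$ and the mean degree is at most $m/4$. Markov's inequality now gives the first claim.

The number of characters with $\omega(D)>\rho+(\log m)^2$ is at most $2^{-(\log m)^2}\sum_D2^{\omega(D)}\le2^{-(\log m)^2}q^m\Pi^2$, which is negligible. For the remaining characters, the primes of degree at least $m^{1/2}$ contribute at least $m/2$ to $\deg D$. Write $D=D'P$ with $P$ such a prime, so that $\nu(D)\ge\nu(D')-1$. Summing over the remaining characters, we get
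\[
m\sum_\chi(4/5)^{\nu(D)}\ll 2^\rho\sum_{D'}(4/5)^{\nu(D')}\sum_P\deg P\ll q^m\sum_{D'}\frac{(4/5)^{\nu(D')}}{|D'|}.
\]
Extend the last sum to all squarefree products of primes of degree at most $m$. It then factors over the degrees $d$. For $d<m^{1/2}$ the factor is that of $\Pi$. For larger $d$ it is $(1+q^{-d})^{\pi(d)}-\pi(d)q^{-d}/5$, which is that of $\Pi$ times $1-1/(5d)+O(d^{-2})$. The sum is thus $\ll\Pi m^{-1/10}$. Since $(5/4)^{h_0}\le m^{0.09}$, the second claim follows.
\end{proof}

\subsection{Choosing decomposition groups}
We shall evaluate functions at $\sigma_P$ which are not class functions. From now on the local data are chosen as in the following lemma.

\begin{lemma}\label{choice}
The triples $(G_P,\sigma_P,\tau_P)$ can be chosen with the following property. Let $H$ be a $2$-group quotient of $\Gamma$ of order at most $R$, ramified at no more than $m$ primes, all of degree at most $m+1$. For $m^{1/2}\le d\le m$ and $\sigma\in H_d$, the number of unramified primes $P$ of degree $d$ with $\sigma_P\mapsto\sigma$ is $q^d/(d|H_0|)+O(q^{3d/4})$.
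\end{lemma}
\begin{proof}
Conjugate the triples by independent Haar-random elements of $\Gamma$. By \eqref{cheb}, the expected count has the stated form. By Hoeffding's inequality, a deviation larger than $q^{3d/4}$ has probability at most $2\exp(-q^{d/2})\le\exp(-R^3)$. There are $\exp(O(m^2))$ possible ramification sets. Each gives a pro-$2$ group with at most $2m$ generators, hence at most $(\lfloor R\rfloor!)^{2m}$ quotients $H$. So there are at most $\exp(R^2)$ triples $(H,d,\sigma)$, and some choice works for all of them.
\end{proof}

\subsection{Grids}
A \emph{grid} of dimension $h$ consists of a spanning set $S$ with elements $e_1,\dots,e_s$ as in Section \ref{galois}, a character $\chi_0:\Gamma_S\to\{\pm1\}$, and a product $\XX=\XX_1\times\dots\times\XX_h$ of $S$-equivalence classes. We require that:
\begin{itemize}
\item the degrees $d_i$ of the classes $\XX_i$ are distinct and lie in $[m^{1/2},m]$;
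\item the primes of $S$ have degree at most $m+1$, and none has degree $d_i$;
\item $N:=s+h\le m^{1/10}$.
\end{itemize}
We put
\[
\chi_x=\chi_0\psi_{x_1}\cdots\psi_{x_h}\quad(x\in\XX),\qquad M_x=M_{\chi_x},\qquad\Sigma=S\cup\XX_1\cup\dots\cup\XX_h.
\]
By Lemma \ref{equiv}, for $v\in S$ the $G_v$-module $M_x$ does not depend on $x$, and we use the same $z_v$ and $\sigma_v^*$ for all $x$. By \eqref{cheb},
\begin{equation}\label{size}
|\XX_i|\gg2^{-s}q^{d_i}/d_i.
\end{equation}

Given $I\subseteq\{1,\dots,h\}$, we may fix the $x_i$ with $i\notin I$ and add them to $S$. We then append the $\tau_{x_i}$ to the list of the $e_j$, and absorb the $\psi_{x_i}$ into $\chi_0$. This changes neither $N$ nor the remaining characters $\psi_P$. Splitting each $\XX_i$ with $i\in I$ into equivalence classes for the enlarged set, we partition $\XX$ into grids of dimension $|I|$. We call these the \emph{$I$-subgrids}.

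\begin{lemma}\label{partition}
The typical characters are a disjoint union of families $\{\chi_x:x\in\XX\}$ attached to grids with $h=h_0$ and $N\le2\rho+(\log m)^2$.
\end{lemma}
\begin{proof}
By \eqref{cheb}, primes of degree $m+1$ represent every class of odd degree in $\Cl(K)/\Cl(K)^2$. So there is a spanning set $S_0$ of $\rho$ such primes. Given a typical $\chi$ of conductor $D$, let $P_1,\dots,P_{h_0}$ be the prime factors corresponding to the $h_0$ smallest degrees counted by $\nu(D)$. Let $S$ consist of $S_0$ and the other prime factors, and choose the $e_j$ depending only on $S$. Take $\chi_0=\chi\prod\psi_{P_i}$, and let $\XX_i$ be the class of $P_i$. By Lemma \ref{equiv}, each $\chi_x$ has conductor $D\prod x_i/\prod P_i$. It is therefore typical and leads to the same grid.
\end{proof}

\section{Cocycles and pairings on a grid}\label{pairings}

Fix a grid and an integer $2\le k\le\log m$. Let $Z_k(x)$ be the module of cocycles
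\[
c:\Gamma_{S\cup\{x_1,\dots,x_h\}}\to M_x/2^k\quad\text{with}\quad c|_{G_v}=c(\sigma_v^*)z_v\ \text{ for all }v\in S.
\]
We identify $c$ with its coordinate vector
\[
y=\big(c(e_1),\dots,c(e_s),c(\tau_{x_1}),\dots,c(\tau_{x_h})\big)\in(\OO/2^k)^N.
\]
Let $Z_k^\circ(x)$ be the submodule on which $y_{s+i}\equiv0\bmod2\varpi$ for all $i$. Its reduction modulo $\varpi$ is a subspace
\[
W_k(x)\subseteq\Hom(\Gamma_S,\kappa),
\]
and $W_{k+1}(x)\subseteq W_k(x)$.

Every $b\in W_k(x)$ satisfies
\begin{equation}\label{split}
b|_{G_v}=0\qquad(v\in\Sigma\setminus S).
\end{equation}
Indeed, if $c\in Z^\circ_k(x)$ lifts $b$, then $2c(\sigma)=(1-\sigma)c(\tau_{x_i})\equiv0\bmod2\varpi$ for $\sigma\in G_{x_i}$. This proves \eqref{split} for $v=x_i$, and $S$-equivalence gives it for all $v\in\XX_i$.

\subsection{The complexity of the lifting conditions}
For $f:\XX\to\mathbb C$, consider finite expansions $f=\sum\mu_lf_l$, where each $f_l$ is a product of functions which are bounded by $1$ and depend on at most $k$ coordinates each. Let $\|f\|_{(k)}$ be the infimum of $\sum|\mu_l|$. This norm is submultiplicative. It does not increase when $k$ increases, when coordinates are fixed, or when we pass to a subgrid.

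\begin{lemma}\label{complexity}
The module $(\OO/2^k)^N$ has at most $R$ submodules. For each submodule $Z$ we have $\|\one_{Z\subseteq Z_k^\circ(x)}\|_{(k-1)}\le1$. For each function $\Phi$ from submodules to $[0,1]$,
\[
\|\Phi(Z_k^\circ(x))\|_{(k-1)}\le R,\qquad\|\Phi(Z_k(x))\|_{(k)}\le R.
\]
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the ring of functions $\sum_J2^{|J|}f_J$, where $J\subseteq\{1,\dots,h\}$ and $f_J:\XX\to\OO$ depends only on $(x_i)_{i\in J}$. Since $\psi_P\equiv1\bmod2$, each $\sigma\in\Gamma_\Sigma$ acts on $\prod_xM_x=\OO^\XX$ by an element of $\mathcal R$.

Let $\mathfrak F$ be the free pro-$2$ group on our generators of $\Gamma_\Sigma(2)$. Given $y\in\OO^N$, there is a unique cocycle $C:\mathfrak F\to\OO^\XX$ with
\[
C(e_j)=y_j,\qquad C(\tau_P)=y_{s+i}\one_{x_i=P}\quad(P\in\XX_i).
\]
Then $y\bmod2^k$ lies in $Z_k(x)$ exactly when the following functions vanish at $x$ modulo $2^k$:
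\begin{itemize}
\item $C(\sigma)$, for $\sigma$ in the kernel of $\mathfrak F\to\Gamma_\Sigma(2)$;
\item $C(\sigma)-C(\sigma_v^*)z_v(\sigma)$, for $v\in S$ and $\sigma\in G_v$, using arbitrary lifts to $\mathfrak F$.
\end{itemize}
These functions lie in the $\mathcal R$-module generated by the functions of one coordinate. They lie in $\mathcal R$ itself if all $y_{s+i}$ are even. Modulo $2^k$ they are therefore sums of functions of at most $k$ coordinates, and of at most $k-1$ coordinates in the even case. Only finitely many are distinct modulo $2^k$. Detecting the vanishing of each by an average of additive characters, and using submultiplicativity, we obtain
\[
\|\one_{Z\subseteq Z_k(x)}\|_{(k)}\le1,\qquad\|\one_{Z\subseteq Z_k^\circ(x)}\|_{(k-1)}\le1.
\]

By M\"obius inversion, $\Phi(Z')=\sum_Z\mu_Z\one_{Z\subseteq Z'}$, where $\sum|\mu_Z|$ is at most the number of chains of submodules. Put $\ell=2kN$. The module has at most $2^\ell$ elements, and a maximal chain is determined by a sequence of at most $\ell$ of them. So there are at most $2^{\ell^2+\ell+1}\le R$ chains.
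\end{proof}

\subsection{The pairing}
Let $c\in Z_k^\circ(x)$ and $b\in W_k(x)$. Lift $c$ to a cochain $\tilde c:\Gamma_\Sigma\to M_x$, and define $\kappa$-valued cochains
\[
\beta=2^{-k}d\tilde c\bmod\varpi,\qquad u_v=2^{-k}\big(\tilde c|_{G_v}-\tilde c(\sigma_v^*)z_v\big)\bmod\varpi\quad(v\in S).
\]
Then $\beta$ is a cocycle, and $du_v=\beta|_{G_v}$ for $v\in S$. Put $u_v=0$ for $v\notin S$. By (C2) there is a $2$-cochain $\vartheta$ on $\Gamma_\Sigma$ with $d\vartheta=\beta\cup b$. We set
\begin{equation}\label{pairing}
\langle c,b\rangle_x=\sum_{v\in\Sigma}\inv_v(\vartheta+u_v\cup b)\in\kappa.
\end{equation}
Each $\vartheta+u_v\cup b$ is a cocycle on $G_v$; for $v\notin S$ this uses \eqref{split}.

The sum is independent of $\vartheta$ by (C1). Replacing $\tilde c$ by $\tilde c+2^k\mu$ allows us to replace $\vartheta$ by $\vartheta+\mu\cup b$. The local cocycles are then unchanged for $v\notin S$, and change by multiples of $z_v\cup z_v$ for $v\in S$. So \eqref{pairing} is also independent of $\tilde c$.

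\begin{lemma}\label{obstruct}
If $c\in Z_k^\circ(x)$ and $b\in W_{k+1}(x)$, then $\langle c,b\rangle_x=0$.
\end{lemma}
\begin{proof}
Lift $b$ to $Z_{k+1}^\circ(x)$, and let $c'$ be the reduction of this lift modulo $2^k\varpi$. Then $\tilde c\cup c'-2^k\vartheta$ is a cocycle on $\Gamma_\Sigma$ with values in $(\OO/2^k\varpi)(1)$. By (C1), it suffices to show that its invariant at each $v\in\Sigma$ is $2^k\inv_v(\vartheta+u_v\cup b)$.

For $v\in S$ this holds because $\tilde c\cup c'-2^ku_v\cup b$ is a multiple of $z_v\cup z_v$. For $v\notin S$, \eqref{split} lets us write $c'|_{G_v}=\varpi c''$, with $c''$ a cocycle with values in $M_x/2^k$. Thus $\tilde c\cup c'=\varpi(c\cup c'')$ on $G_v$. If $v$ is not one of the $x_i$, then $c$ and $c''$ vanish on $I_v$. If $v=x_i$, their values at $\tau_v$ are even and $\tau_v-1$ acts as $-2$, so both are coboundaries on $I_v$. In either case $\inv_v(c\cup c'')=0$ by (C3).
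\end{proof}

\subsection{Summing over a cube}
Assume that $k\le h$. Choose distinct $P_i,P_i'\in\XX_i$ for each $i\le k$, and fix $x_i$ for $i>k$. The $2^k$ points $x$ with $x_i\in\{P_i,P_i'\}$ for $i\le k$ form a \emph{cube}. Its \emph{base} is the set $Q=\{P_i,P_i':i<k\}$. Write $\psi_{P_i}\psi_{P_i'}=(-1)^{\eta_i}$ with $\eta_i:\Gamma\to\{0,1\}$. Let
\[
A=\kappa[t_1,\dots,t_{k-1}]/(t_1^2,\dots,t_{k-1}^2),\qquad\mathbf t=t_1\cdots t_{k-1},
\]
and let $\sigma\in\Gamma$ act on $A$ by multiplication by $\prod_{i<k}(1+\eta_i(\sigma)t_i)$. Write $\tp(f)$ for the coefficient of $\mathbf t$ in $f\in A$. The form $\tp(ff')$ is $\Gamma$-invariant, since $(1+t_i)^2=1$. We use it to define cup products of two $A$-valued cochains.

Let $a,b\in\Hom(\Gamma_S,\kappa)$. Call $Q$ \emph{admissible} for $(a,b)$ if there are cocycles $\alpha,\alpha':\Gamma_{S\cup Q}\to A$ and a cochain $\gamma:\Gamma_{S\cup Q}\to\kappa$, all vanishing at $\tau_P$ for $P\in Q$, with
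\[
\alpha(e_j)=a(e_j),\qquad\alpha'(e_j)=b(e_j),\qquad\gamma(e_j)=0,
\]
and $d\gamma=\alpha\cup\alpha'$. The last condition reads
\begin{equation}\label{heis}
\gamma(\sigma\sigma')=\gamma(\sigma)+\gamma(\sigma')+\tp\big(\alpha(\sigma)\cdot\sigma\alpha'(\sigma')\big).
\end{equation}
Since their values on generators are prescribed, $\alpha$, $\alpha'$ and $\gamma$ are determined by $Q$, $a$ and $b$.

\begin{prop}\label{cube}
Let $y,y'\in(\OO/2^k)^N$ belong to $Z_k^\circ(x)$ for every $x$ in the cube, and let $a,b$ be their reductions. Then $Q$ is admissible for $(a,b)$, and
\[
\sum_{x\text{ in the cube}}\langle y,b\rangle_x=\gamma(\sigma_{P_k})+\gamma(\sigma_{P_k'}).
\]
\end{prop}
\begin{proof}
\emph{Gluing the cocycles.} For $i\le k$, regard $t_i$ as the function $-2\cdot\one_{x_i=P_i'}$ on the cube, so that $t_i^2=-2t_i$. Let $\Lambda$ be the ring of functions with $\OO$-basis $t_J=\prod_{i\in J}t_i$, for $J\subseteq\{1,\dots,k\}$. An element $\sigma$ acts on $\prod_xM_x$ by a scalar congruent to $1$ modulo $\varpi$, times $\prod_{i\le k}(1+\eta_i(\sigma)t_i)$. So $\Lambda$ is a Galois submodule, and $\Lambda/\varpi=A\oplus At_k$.

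Suppose that all values of $f=\sum f_Jt_J\in\Lambda$ are divisible by $2^k$. Then $2^{k-|J|}$ divides $f_J$, and $\sum_x2^{-k}f(x)=\sum_J(-1)^{|J|}f_J$. Hence
\begin{equation}\label{topterm}
f\equiv\Big(\sum_x2^{-k}f(x)\Big)\mathbf tt_k\bmod\varpi\Lambda.
\end{equation}

The cocycles with coordinates $y$ at the points of the cube form a single cocycle with values in $\prod_xM_x/2^k$. Its value at $e_j$ is the constant $y_j$. Its value at $\tau_P$, for $P\in\XX_i$, is $y_{s+i}\one_{x_i=P}$. This lies in the image of $\varpi\Lambda$, because $2\varpi$ divides $y_{s+i}$. The cocycle therefore takes all its values in the image of $\Lambda$, and we lift it to a cochain $\tilde C:\Gamma_\Sigma\to\Lambda$.

Use the components of $\tilde C$ to compute the pairings, and let $\beta$ and $u_v$ now denote the sums over the cube of the resulting cochains. By \eqref{topterm}, modulo $\varpi\Lambda$ we have
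\[
d\tilde C\equiv\beta\,\mathbf tt_k,\qquad\tilde C|_{G_v}\equiv\tilde C(\sigma_v^*)z_v+u_v\mathbf tt_k\quad(v\in S).
\]
Write $\tilde C\equiv\alpha+\phi t_k$ with $A$-valued cochains $\alpha$ and $\phi$. Comparing components gives
\begin{gather}
d\alpha=0,\qquad d\phi+\eta_k\cup\alpha=\beta\,\mathbf t,\label{global}\\
\alpha|_{G_v}=\alpha(\sigma_v^*)z_v,\qquad\phi|_{G_v}=\phi(\sigma_v^*)z_v+u_v\mathbf t\qquad(v\in S).\label{atS}
\end{gather}
The reduction $\overline C$ of $\tilde C$ modulo $(\varpi,\mathbf tt_k)$ is a cocycle which vanishes on $I_v$ for all $v\notin S$. In particular $\alpha$ vanishes on these groups and factors through $\Gamma_{S\cup Q}$. Also $\alpha(e_j)=a(e_j)$. In the same way $y'$ gives $\alpha'$, whose constant term is $b$.

\emph{Constructing $\gamma$ and $\vartheta$.} The class of $\alpha\cup\alpha'$ is trivial at $v\in S$ by \eqref{atS} and Lemma \ref{local}, and at $v\in Q$ by (C3). By (C2), we have $\alpha\cup\alpha'=d\gamma$ for a cochain $\gamma$ on $\Gamma_{S\cup Q}$. Adding a homomorphism, we make $\gamma$ vanish on the generators. Thus $Q$ is admissible. By \eqref{global}, the cochain
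\[
\vartheta=\phi\cup\alpha'+\eta_k\cup\gamma
\]
satisfies $d\vartheta=(\beta\,\mathbf t)\cup\alpha'=\beta\cup b$. By (C1), the sum of the pairings is therefore $\sum_{v\in\Sigma}\inv_v(\vartheta+u_v\cup b)$.

\emph{The local invariants.} Let $v\in S$. Then all $\eta_i$ vanish on $G_v$ by Lemma \ref{equiv}. By \eqref{atS}, $\vartheta+u_v\cup b$ is a multiple of $z_v\cup z_v$, so its invariant is zero.

Let $v\notin S$. By \eqref{split}, the values of $\alpha'$ on $G_v$ have no constant term, so they are orthogonal to $\mathbf t$. On $G_v$, the cochain $\phi\cup\alpha'$ thus depends only on $\phi$ modulo $\mathbf t$. Since $\overline C$ and $\alpha'$ are cocycles vanishing on $I_v$, it follows that $\phi\cup\alpha'$ is inflated from $G_v/I_v$. The same holds for $\gamma$, by \eqref{heis} and $\gamma(\tau_v)=0$. If $v\ne P_k,P_k'$, then $\eta_k$ is unramified too, and the invariant is zero by (C3).

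Finally let $v\in\{P_k,P_k'\}$. As $\overline C$ vanishes on $I_v$, its values on $G_v$ are fixed by $\tau_v$, which acts as $1+t_k$. This means that $\alpha(G_v)\subseteq\kappa\mathbf t$. Hence $\alpha\cup\alpha'$ vanishes on $G_v$, and $\gamma|_{G_v}$ is an unramified homomorphism. Both terms of $\vartheta$ are then cocycles on $G_v$. The first has invariant zero by (C3). The second has invariant $\gamma(\sigma_v)$, by the formula for the tame Hilbert symbol, since $\eta_k$ ramifies at $v$.
\end{proof}

\section{The probability of a further lift}\label{lifting}

For a real function $f$ on a product of $k$ finite sets, the box norm is defined by
\[
\|f\|_\square^{2^k}=\EE_{x^0,x^1}\prod_{\varepsilon\in\{0,1\}^k}f(x^\varepsilon),\qquad x^\varepsilon=(x_1^{\varepsilon_1},\dots,x_k^{\varepsilon_k}).
\]
Applying Cauchy--Schwarz once in each variable gives the standard inequality
\begin{equation}\label{box}
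|\EE(ff')|\le\|f\|_\square\,\|f'\|_{(k-1)}.
\end{equation}

\begin{prop}\label{step}
Consider a grid of dimension $h$, and let $2\le k\le\min(h,\frac1{100}\log m)$. Let $W\subseteq\Hom(\Gamma_S,\kappa)$ be a subspace of dimension $w\ge2$, and let $\mathcal E\subseteq\XX$ satisfy $\|\one_{\mathcal E}\|_{(k-1)}\le R$. Then
\[
\PP\big(x\in\mathcal E,\ W\subseteq W_{k+1}(x)\big)\le2^{-\binom w2}\,\PP\big(x\in\mathcal E,\ W\subseteq W_k(x)\big)+\exp(-m^{1/3}).
\]
\end{prop}

The proof occupies the rest of this section.

\subsection{Reduction to a box norm}
Choose a basis $a_1,\dots,a_w$ of $W$. Let $\Theta\subseteq\kappa^{\binom w2}$ be the additive group generated by the vectors
\[
\theta(\sigma,\sigma')=\big(a_i(\sigma)a_j(\sigma')+a_i(\sigma')a_j(\sigma)\big)_{i<j},\qquad\sigma,\sigma'\in\{e_1,\dots,e_s\}.
\]
The vectors $(a_i(e_l))_i$ span $\kappa^w$, so their exterior products $\theta$ span $\kappa^{\binom w2}$ over $\kappa$. Hence $|\Theta|\ge2^{\binom w2}$.

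Split the event $W\subseteq W_k(x)$ according to the value $Z$ of $Z_k^\circ(x)$. For each such $Z$, choose $y^{(1)},\dots,y^{(w)}\in Z$ reducing to $a_1,\dots,a_w$, and put $Y=\{x:Z\subseteq Z_k^\circ(x)\}$. For a character $\xi:\kappa^{\binom w2}\to\{\pm1\}$, define
\[
f_\xi(x)=\xi\big((\langle y^{(i)},a_j\rangle_x)_{i<j}\big)\quad(x\in Y),\qquad f_\xi(x)=0\quad(x\notin Y).
\]
By Lemma \ref{obstruct}, we have $\one_{W\subseteq W_{k+1}(x)}\le\EE_\xi f_\xi(x)$ on $Y$. The characters which are trivial on $\Theta$ contribute at most $2^{-\binom w2}$ to this average, and this gives the main term.

For the other characters we shall prove that
\begin{equation}\label{goal}
\|f_\xi\|_\square\le\exp(-m^{2/5})
\end{equation}
on $\XX_1\times\dots\times\XX_k$, for every fixed choice of $x_{k+1},\dots,x_h$. There are at most $R$ choices of $Z$, and $\|\one_{\mathcal E}\one_{Z_k^\circ(x)=Z}\|_{(k-1)}\le R^2$ by Lemma \ref{complexity}. By \eqref{box}, these characters thus contribute at most $R^3\exp(-m^{2/5})\le\exp(-m^{1/3})$ in total. It remains to prove \eqref{goal}.

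\subsection{Removing the lifting conditions}
If a base $Q$ is admissible for all $(a_i,a_j)$ with $i<j$, let $\alpha_i$ and $\gamma_{ij}$ be the associated functions, and put $F_Q=\xi\circ(\gamma_{ij})_{i<j}$. Otherwise put $F_Q=0$. For two points $x^0$ and $x$, let $Q(x^0,x)$ be the base formed by their first $k-1$ coordinates. We also put $F_{Q(x^0,x)}=0$ if $x_i^0=x_i$ for some $i<k$.

Suppose that $x^0$ and $x^1$ differ in each of the $k$ coordinates, and write $Q=Q(x^0,x^1)$. Proposition \ref{cube} gives
\[
\prod_\varepsilon f_\xi(x^\varepsilon)=F_Q(\sigma_{x_k^1})\,F_Q(\sigma_{x_k^0})\prod_\varepsilon\one_Y(x^\varepsilon).
\]
Fix $x^0$ and view the right-hand side as a function of $x^1$. The second factor does not involve $x_k^1$. By Lemma \ref{complexity}, each $\one_Y(x^\varepsilon)$ has $\|\cdot\|_{(k-1)}\le1$. So does the indicator that $x^0$ and $x^1$ differ in each coordinate. By \eqref{box},
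\begin{equation}\label{second}
\|f_\xi\|_\square^{2^k}\le\sum_{i\le k}|\XX_i|^{-1}+\max_{x^0}\|f_{x^0}\|_\square,\qquad f_{x^0}(x):=F_{Q(x^0,x)}(\sigma_{x_k}).
\end{equation}
With $p^0$ and $p^1$ ranging over $\XX_1\times\dots\times\XX_{k-1}$, we have
\begin{equation}\label{third}
\|f_{x^0}\|_\square^{2^k}=\EE_{p^0,p^1}\Big(\EE_{P\in\XX_k}\Psi(\sigma_P)\Big)^2,\qquad\Psi=\prod_{\varepsilon\in\{0,1\}^{k-1}}F_{Q(x^0,p^\varepsilon)}.
\end{equation}

\subsection{Cancellation in the last prime}
Assume that $\Psi\neq0$ and that $p_i^0\ne p_i^1$ for all $i<k$. Then $x_i^0$, $p_i^0$ and $p_i^1$ are distinct for each $i<k$. Choose $\sigma,\sigma'\in\{e_1,\dots,e_s\}$ with $\xi(\theta(\sigma,\sigma'))=-1$. Write $\tau_i=\tau_{p_i^1}$, and define
\[
\delta_0=\sigma,\qquad\delta_i=[\tau_i,\delta_{i-1}]\quad(1\le i<k),\qquad\delta=[\delta_{k-1},\sigma'].
\]
We claim that
\begin{equation}\label{sign}
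\Psi(\delta g)=-\Psi(g)\qquad(g\in\Gamma).
\end{equation}
If $\varepsilon_i=0$ for some $i$, then $\tau_i$ is trivial in $\Gamma_{S\cup Q(x^0,p^\varepsilon)}$. So is $\delta$, and the corresponding factor of $\Psi$ is unchanged.

Consider the remaining base $Q(x^0,p^1)$. Here $\tau_i$ acts on $A$ by $1+t_i$, while $\sigma'$ and all the $\delta_i$ act trivially. Thus $\alpha_j(\delta_i)=t_i\alpha_j(\delta_{i-1})$, and
\[
\alpha_j(\delta_{k-1})=a_j(\sigma)\mathbf t,\qquad\alpha_j(\sigma')=a_j(\sigma'),\qquad\alpha_j(\delta)=0.
\]
By \eqref{heis} we have $\gamma_{ij}(\delta g)=\gamma_{ij}(\delta)+\gamma_{ij}(g)$ for all $g$. Taking $g=\sigma'\delta_{k-1}$ and using \eqref{heis} again gives
\[
\gamma_{ij}(\delta)=\gamma_{ij}(\delta_{k-1}\sigma')+\gamma_{ij}(\sigma'\delta_{k-1})=a_i(\sigma)a_j(\sigma')+a_i(\sigma')a_j(\sigma).
\]
So this factor of $\Psi$ changes sign, which proves \eqref{sign}.

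For each base, the cocycle relations and \eqref{heis} show that the functions $\eta_i$, $\alpha_i$ and $\gamma_{ij}$ together define a homomorphism onto a finite $2$-group. Let $H$ be the image of $\Gamma$ in the product of $V_S$ and these $2^{k-1}$ groups. Then $\log|H|\ll4^kN^2\le m^{0.22}$. Moreover, $H$ is unramified outside $S$ and the primes $x_i^0,p_i^0,p_i^1$ with $i<k$. Hence Lemma \ref{choice} applies to $H$.

For a prime $P$ of degree $d_k$, membership in $\XX_k$ depends only on the image of $\sigma_P$ in $V_S$. Multiplication by the commutator $\delta$ preserves both this image and the coset $H_{d_k}$. By \eqref{sign}, the main terms in Lemma \ref{choice} cancel, and \eqref{size} gives
\[
\EE_{P\in\XX_k}\Psi(\sigma_P)\ll Rq^{3d_k/4}|\XX_k|^{-1}\ll\exp(-m^{1/2}/5).
\]
By \eqref{size}, the pairs with some $p_i^0=p_i^1$ contribute $O(\exp(-m^{1/2}/2))$ to \eqref{third}. Thus \eqref{third} is at most $\exp(-m^{1/2}/5)$, and \eqref{second} yields
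\[
\|f_\xi\|_\square\le2\exp(-4^{-k}m^{1/2}/5).
\]
Since $4^k\le m^{1/50}$, this proves \eqref{goal} and Proposition \ref{step}.\qed

\section{Non-vanishing at the central point}\label{final}

\subsection{Quadratic characters}
Theorem \ref{uniform} follows from Lemmas \ref{typical} and \ref{partition} and the next proposition. Indeed, the grids in Lemma \ref{partition} have $N\ll\rho(\log m)^2$, and $(2\log2)/(5\cdot256)>1/950$.

\begin{prop}
Put $t=\lceil h_0/256\rceil$ and $w_0=(\log m)^{2/3}$. On every grid of dimension $h_0$,
\[
\PP\big(L(1/2,\chi_x)=0\big)\ll N^{100}\,256^{w_0}\,2^{-t}.
\]
\end{prop}
\begin{proof}
Let $l=\lceil9\log N\rceil+1$. Since $2^{13l}\ll N^{100}$, we may assume that $l+4\le t$. Let $U(x)$ be the image of $Z_{l+3}(x)$ in $(\OO/2\varpi)^N$. We use the first $l$ levels to show that $U(x)$ is usually small, and the later levels to eliminate pairs of its elements.

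\emph{Step 1: with $B=64^l16^{w_0}$, we have $\PP(|U(x)|>B)\le1/m$.}
Work on a $\{1,\dots,l\}$-subgrid, and let $W_k(x)$ refer to that subgrid. Let $2\le k\le l$, let $W'$ be a possible value of $W_k(x)$, and put $w=\lceil\max(w_0,\frac89\dim W')\rceil$. The number of $w$-dimensional subspaces of $W'$ is at most $4|\kappa|^{w(\dim W'-w)}\le4\cdot2^{w^2/4}$. Apply Proposition \ref{step} to each of them with $\mathcal E=\{x:W_k(x)=W'\}$, as Lemma \ref{complexity} permits. Since $4\cdot2^{w^2/4-\binom w2}\le m^{-2}$, summing over $W'$ gives
\[
\PP\big(\dim W_{k+1}(x)\ge\max(w_0,\tfrac89\dim W_k(x))\big)\ll m^{-2}.
\]
Now $\dim W_2(x)\le N$ and $(8/9)^{l-1}N\le1$. Hence $\dim W_{l+1}(x)\le w_0$ outside a set of probability at most $1/m$.

Let $Z'\subseteq Z_{l+3}(x)$ be the submodule on which $4\varpi$ divides $c(\tau_{x_i})$ for all $i\le l$. Its index is at most $64^l$. Suppose that $c\in Z'$ is divisible by $\varpi^j$, where $\varpi^j\mid2$. Then $c/\varpi^j$ defines an element of $Z_{l+2}(x)$. By Lemma \ref{local}, its reduction modulo $2^{l+1}$ also satisfies the local conditions at the fixed primes $x_i$, $i>l$. So $c/\varpi^j$ reduces modulo $\varpi$ to an element of $W_{l+1}(x)$.

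Consequently each graded piece of the $\varpi$-adic filtration on the image of $Z'$ in $(\OO/2\varpi)^N$ embeds in $W_{l+1}(x)$. As $|\OO/2\varpi|\le16$, we get $|U(x)|\le64^l16^{\dim W_{l+1}(x)}$. This completes Step 1.

\emph{Step 2: a central zero gives a suitable pair.}
Call a pair of vectors $y,y'\in(\OO/2\varpi)^N$ \emph{suitable} if they are linearly independent modulo $\varpi$, and $y_{s+i}=y'_{s+i}=0$ for at least $t$ indices $i$. Say that $x$ \emph{realises} the pair if $y$ and $y'$ are the coordinates modulo $2\varpi$ of two cocycles in $Z^1(\Gamma_D,M_x)$, where $D$ is the set of primes ramified in $\chi_x$. By Lemma \ref{local}, such cocycles satisfy all our local conditions at every level.

Suppose that $L(1/2,\chi_x)=0$. By Lemma \ref{rank}, there are cocycles $c_0,c_1,c_2$ forming part of a basis of $Z^1(\Gamma_D,M_x)$, with $c_0$ proportional to a coboundary. The value $c_0(\tau_{x_i})$ is non-zero and independent of $i$. By the pigeonhole principle, the pairs $(c_1(\tau_{x_i}),c_2(\tau_{x_i}))$ agree modulo $2\varpi$ for $t$ indices $i$. Choose one of these indices, and consider the kernel of evaluation at $\tau_{x_i}$ on $\OO c_0+\OO c_1+\OO c_2$. It is a direct summand of rank $2$, and its elements vanish modulo $2\varpi$ at all $t$ indices. A basis of it remains independent modulo $\varpi$, because a cocycle whose values are divisible by $\varpi$ is $\varpi$ times a cocycle. Hence $x$ realises a suitable pair.

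\emph{Step 3: suitable pairs are rarely realised.}
Fix a suitable pair and a set $I$ of $t$ indices at which both vectors vanish. Put
\[
\mathcal E_{y,y'}=\{x:\ y,y'\in U(x),\ |U(x)|\le B\}.
\]
By Lemma \ref{complexity}, its indicator has $\|\cdot\|_{(l+3)}\le R$. On an $I$-subgrid, with enlarged set $S'$, the reductions of $y$ and $y'$ span a fixed plane $W\subseteq\Hom(\Gamma_{S'},\kappa)$. If $x$ realises the pair, then $W\subseteq W_{t+1}(x)$ on this subgrid. Apply Proposition \ref{step} with $w=2$ for $k=l+4,\dots,t$, and average over the subgrids. We obtain
\[
\PP\big(x\in\mathcal E_{y,y'}\text{ and $x$ realises }(y,y')\big)\le2^{l+3-t}\,\PP(\mathcal E_{y,y'})+2\exp(-m^{1/3}).
\]
There are at most $256^N$ pairs, and $\sum_{y,y'}\PP(\mathcal E_{y,y'})\le B^2$. Together with Steps 1 and 2, this gives
\[
\PP\big(L(1/2,\chi_x)=0\big)\ll m^{-1}+2^{l-t}B^2\ll2^{13l}\,256^{w_0}\,2^{-t}.\qedhere
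\]
\end{proof}

\subsection{$D_4$-quartic fields}\label{D4proof}
\begin{proof}[Proof of Theorem \ref{main}]
View $F$ as a finite extension of $\fq(T)$, and take $r=2[F:\fq(T)]$. Let $K/F$ be a geometric quadratic extension whose discriminant $\Delta_K$ has degree $2j\le n$, and put $m_K=2n-2j$. Then $n\le m_K\le2n$, and $g_K=2g_F-1+j\le m_K$ for large $n$.

The Galois group of the maximal pro-$2$ extension of $F$ unramified outside $\Delta_K$ has at most $\rho(F)+\omega(\Delta_K)$ generators. Its subgroup of index two corresponding to $K$ surjects onto $\Cl(K)/\Cl(K)^2$. Schreier's bound gives
\begin{equation}\label{genus}
\rho(K)\le2\omega(\Delta_K)+2\rho(F).
\end{equation}
Let $\mathcal K$ be the set of these fields $K$ with $\omega(\Delta_K)\le(\log n)^2$, and put
\[
\mathcal N=\sum_{K\in\mathcal K}\#\mathcal G_K(m_K).
\]

Each discriminant belongs to $O(1)$ fields. The fields that we have excluded therefore satisfy
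\begin{equation}\label{excluded}
\sum_{K\notin\mathcal K}\frac{4^{\omega(\Delta_K)}}{|\Delta_K|}\ll2^{-(\log n)^2}\prod_{\deg P\le n}\Big(1+\frac8{|P|}\Big)\ll n^{-2r},
\end{equation}
where $P$ runs over primes of $F$. For every $K$, \eqref{cheby} and \eqref{genus} give
\[
\#\mathcal G_K(m_K)\le2^{\rho(K)}q^{m_K}\Pi\ll4^{\omega(\Delta_K)}n^{2r}X/|\Delta_K|.
\]
So the excluded fields account for $O(X)$ pairs $(L,K)$ with $C(L)=X$. The same is true of the single non-geometric quadratic extension $F\mathbb F_{q^2}$.

Next we bound $\mathcal N$ from below. For the fixed field $F$, Mertens' estimate gives $\Pi\asymp m$. By Lemma \ref{typical}, there are thus $\gg q^{2j}$ fields $K$ for each $j\in[n/4,n/2]$. With \eqref{excluded}, this shows that $\sum_{K\in\mathcal K}|\Delta_K|^{-1}\gg n$. Applied to $K\in\mathcal K$, the same lemma gives $\#\mathcal G_K(m_K)\gg q^{m_K}n^{-1/2}$. Hence
\[
\mathcal N\gg Xn^{1/2}.
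\]

Let $K\in\mathcal K$, and let $L/K$ be the extension defined by $\chi\in\mathcal G_K(m_K)$. It is geometric, since $\chi$ is ramified. If $L/F$ is Galois, then the conductor of $\chi$ is a divisor of $F$ times a product of distinct primes ramified in $K/F$. The number of such $\chi$ is $\ll2^{\rho(K)+\omega(\Delta_K)}q^{m_K/2}$, which is negligible. Every other $\chi$ gives an element of $\mathcal F(X)$, and each element arises at most twice. Thus $\#\mathcal F(X)\gg\mathcal N$.

Finally, let $(L,K)\in\mathcal F(X)$ have $P_{L/K}(1/2)=0$. By \eqref{flipineq}, either this pair or its flip has a quadratic subfield with discriminant of norm at most $X^{1/2}$. Flipping preserves both the conductor and the $L$-function. By Theorem \ref{uniform} and \eqref{genus}, the number of such $(L,K)$ is therefore at most
\[
2\sum_{K\in\mathcal K}\#\{\chi\in\mathcal G_K(m_K):L(1/2,\chi)=0\}+O(X)\ll(\log n)^{200}n^{-1/950}\mathcal N.
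\]
This is $\ll n^{-1/1000}\#\mathcal F(X)$, as required.
\end{proof}

\begin{remark}
For $F=\fq(T)$, of odd characteristic $p$, the exceptional set is infinite. By \cite[Theorem 1.3]{Li}, there is a squarefree $f\in\fq[x]$ such that the zeta function of the curve $y^2=f(x)$ vanishes at $1/2$. Put $K=\fq(u)$ with $u^2=T$, and for $j\ge1$ let
\[
f_j(u)=f(u^{2pj}+u),\qquad L_j=K\big(\sqrt{f_j}\big).
\]
The derivative $f_j'(u)=f'(u^{2pj}+u)$ is coprime to $f_j$, non-zero, and of even degree. So $f_j(u)$ and $f_j(-u)$ are distinct squarefree polynomials with the same leading coefficient. It follows that $L_j/F$ is not Galois, and it is a geometric $D_4$-quartic extension. Its curve covers $y^2=f(x)$ and $K$ has genus zero, so $P_{L_j/K}(1/2)=0$.
\end{remark}

\end{document}
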